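\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\capa}{cap}

\title{Tiling the Boolean lattice with posets of small 2-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a partially ordered set. Tomon proved that disjoint copies of $P$ can cover all but $c(P)$ elements of the Boolean lattice $2^{[n]}$, first when $P$ has a unique maximal and minimal element, and later for every $P$. For general $P$, his proof needs $n$ to be at least exponential in $|P|$.

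We show that the required dimension can be bounded in terms of the smallest Boolean lattice containing a single copy of $P$. If $P$ has a copy in $2^{[d]}$ and $n\geq Cd^{2}$, then disjoint copies of $P$ cover all but at most $|P|-1$ elements of $2^{[n]}\setminus\{\emptyset,[n]\}$. Here $C$ is an absolute constant, and $|P|$ may be exponential in $d$. In particular, one can take $c(P)=2^{Cd^{2}}$. Both bounds are optimal in terms of $d$, up to the value of $C$. The tiles need not be isomorphic: any list of subposets of $2^{[d]}$ of total size $2^{n}-2$ tiles $2^{[n]}\setminus\{\emptyset,[n]\}$.
\end{abstract}

\section{Introduction}

We write $2^{[n]}$ for the \emph{Boolean lattice} of all subsets of $[n]=\{1,\dots,n\}$, and $T(n)$ for $2^{[n]}\setminus\{\emptyset,[n]\}$. All posets are finite and nonempty. A \emph{copy} of a poset $P$ is an induced subposet isomorphic to $P$, and an \emph{embedding} is an isomorphism onto a copy. The \emph{$2$-dimension} of $P$ is the least $d$ such that $2^{[d]}$ contains a copy of $P$. It lies between $\log_{2}|P|$ and $|P|$.

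How much of $2^{[n]}$ can be covered by disjoint copies of $P$? Lonc \cite{lonc} showed that if $P$ is a chain and $n$ is large, then fewer than $|P|$ elements need to be left out. Tomon \cite{chains} proved that for chains the least such $n$ has order $|P|^{2}$. Lonc made two conjectures about other posets. The first, proved by Gruslys, Leader and Tomon \cite{glt}, says that $P$ tiles some Boolean lattice if it has a unique maximal and minimal element and $|P|$ is a power of $2$. Tomon then obtained an almost tiling without the condition on the size.

\begin{theorem}[\cite{almost}]\label{old1}
For every poset $P$ with a unique maximal and minimal element there is a number $c(P)$ such that, for all $n$, disjoint copies of $P$ cover all but at most $c(P)$ elements of $2^{[n]}$.
\end{theorem}

Later he removed the remaining hypothesis, and thereby settled the second conjecture of Lonc.

\begin{theorem}[\cite{packing}]\label{old2}
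For every poset $P$ there is a number $n_{0}(P)$ such that, for $n\geq n_{0}(P)$, disjoint copies of $P$ cover all but at most $|P|-1$ elements of $T(n)$.
\end{theorem}

This leaves the problem of estimating $c(P)$ and $n_{0}(P)$. The proof of Theorem \ref{old2} uses subcubes whose dimension is at least exponential in $|P|$. If $P$ has a unique maximal and minimal element and $|P|$ is a power of $2$, then it is shown in \cite{packing} that $P$ tiles a Boolean lattice of dimension $O(|P|^{8})$.

Our main result is a quadratic bound that holds for every poset, and in which the size is replaced by the $2$-dimension.

\begin{mainthm}\label{thmA}
There is an absolute constant $C$ with the following property. Let $d\geq1$, let $P$ be a poset with a copy in $2^{[d]}$, and let $n\geq Cd^{2}$. Then disjoint copies of $P$ cover all but at most $|P|-1$ elements of $T(n)$. If $P$ has a unique maximal and minimal element, then $2^{[n]}$ contains $\lfloor 2^{n}/|P|\rfloor$ disjoint copies of $P$.

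In particular, the conclusion of Theorem \ref{old1} holds for every poset $P\subset 2^{[d]}$ with $c(P)=2^{Cd^{2}}$.
\end{mainthm}

Chains show that neither $Cd^{2}$ nor $2^{Cd^{2}}$ can be improved, apart from the value of $C$. Taking $d=|P|$ gives $n_{0}(P)=O(|P|^{2})$, but the theorem is often exponentially stronger than any polynomial bound in $|P|$. For example, the grid $[3]^{m}$ is treated in \cite{almost} for $n=\Omega(m3^{4m})$, whereas Theorem \ref{thmA} applies for $n=\Omega(m^{2})$, both to the grid and to all of its subposets.

We deduce Theorem \ref{thmA} from a partition theorem in which the tiles may all be different. Let $\binom{[w]}{\leq d}$ be the poset of subsets of $[w]$ of size at most $d$.

\begin{mainthm}\label{thmB}
There is an absolute constant $C$ with the following property. Let $d,w\geq1$ and $n\geq C(d^{2}+w)$. Let $P_{1},\dots,P_{m}$ be posets, each with a copy in $\binom{[w]}{\leq d}$, such that $|P_{1}|+\dots+|P_{m}|=2^{n}-2$. Then $T(n)$ has a partition into $m$ parts, the $j$-th of which is a copy of $P_{j}$.
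\end{mainthm}

Section \ref{prelim} contains the notation and an outline of the proof. In Section \ref{clusters}, we cut the Boolean lattice into pieces of polynomial size, and in Section \ref{levels}, we decide which levels each tile uses. In Section \ref{process}, a random process distributes the elements of the tiles among the pieces. Section \ref{final} completes both proofs and discusses their sharpness.

\section{Preliminaries}\label{prelim}

\subsection{Notation and parameters}

It is enough to prove Theorem \ref{thmB} for $d=\lfloor\varepsilon\sqrt n\rfloor$ and $w=\lfloor\varepsilon n\rfloor$, where $\varepsilon>0$ is a small absolute constant and $n$ is sufficiently large. The posets $P_{j}$ are called \emph{tiles}, and we view them as subsets of $\binom{[w]}{\leq d}$. Each has size at most
\[\kappa=n^{\sqrt n}=\exp(o(n^{3/5})).\]
Members of tiles are called \emph{elements}, and members of $2^{[n]}$ are called \emph{points}. The sign $\subset$ allows equality. For $e\in[n]$ we write $v\oplus e=v\triangle\{e\}$, and $K\oplus e=\{v\oplus e:v\in K\}$ for a set $K$ of points.

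Let $q=2^{I}$ be the largest power of $2$ not exceeding $n^{1/100}$, and put
\[r=4000,\qquad R=100r,\qquad M=q^{r},\qquad N=n^{20}M,\qquad W=n^{4/5}.\]
Thus $n^{39}\leq M\leq n^{40}$. The numbers $i\in[I]$ are called \emph{scales}. Set $f_{i}=3\cdot4^{-i}$ for $i<I$ and $f_{I}=4^{1-I}$. Then
\[\sum_{i}f_{i}=1,\qquad\sum_{i}f_{i}2^{i}\leq4,\qquad f_{i}\geq n^{-1/50}.\]

Split $[n]$ into parts $X_{1},X_{2},X_{3}$ whose sizes $n_{1},n_{2},n_{3}$ differ by at most one. The \emph{level} of a point $v$ is the vector $\ell(v)=(|v\cap X_{l}|)_{l\in[3]}$. For $k\in\mathbb{Z}^{3}$, let $\nu(k)$ be the fraction of points of level $k$, and let
\[\|k\|=\max_{l}|k(l)-n_{l}/2|,\qquad \|v\|=\|\ell(v)\|.\]
We identify $2^{[n]}$ with $2^{X_{1}}\times\mathcal{U}$, where $\mathcal{U}=2^{X_{2}}\times2^{X_{3}}$. A member $(y,z)$ of $\mathcal{U}$ has level $k$ if $|y|=k(2)$ and $|z|=k(3)$.

\subsection{Probabilistic tools}

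We use Hoeffding's inequality, also for sampling without replacement \cite{hoeffding}, and the bounded differences inequality \cite{mcd}. We use the local lemma in the following form \cite{mr}. Suppose that each of finitely many events has probability at most $1/8$, and is mutually independent of all the others except for some whose probabilities sum to at most $1/4$. Then with positive probability none of them occurs.

We also need Chernoff's inequality for adapted sums, which follows from the usual exponential moment argument. Let $Z$ be a sum of $[0,1]$-valued random variables revealed one at a time, and let $\overline Z$ be the sum of their conditional expectations given the past. Then, for $u>0$,
\begin{align}
\PP(Z\geq u)&\leq(\eta e^{1-\eta})^{u}\leq e^{-(1-\eta)^{2}u/2}&&\text{if always }\overline Z\leq\eta u,\text{ where }0<\eta\leq1,\label{up}\\
\PP(Z\leq u)&\leq e^{-(\mu-u)^{2}/2\mu}&&\text{if always }\overline Z\geq\mu\geq u.\label{down}
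\end{align}

\subsection{Outline of the proof}

We embed a tile $P$ by maps of the form $p\mapsto\hat p\cup\psi(p)$. Here $\hat p$ is the image of $p$ under an injection $[w]\to X_{1}$, and $\psi$ is a monotone map into the subsets of the other coordinates. Any such map is an embedding. Leaving some room between consecutive ranks of $P$ gives every element several options, from which we can choose independently. Most points lie within $O(\sqrt n)$ levels of the middle, so we can afford only constant room per rank on average.

We therefore give a fraction $f_{i}$ of the ranks room $O(2^{i})$, and say that their elements have scale $i$. We partition $2^{[n]}$ into clusters of size $M$. An element of scale $i<I$ gets a list of about $2^{ri}$ options in one cluster, while an element of scale $I$ gets several whole clusters. A random process sends almost exactly $M$ elements to each cluster near the middle. The elements of scales below $I$ are then placed by a Hall-type argument, and those of scale $I$ correct the remaining errors. The few points far from the middle are covered by moving a minimal or maximal element of a tile.

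The main obstacle is that a tile may be exponentially large. Some of its short lists will then clash with those of earlier tiles, so we cannot simply reject a random position when a clash occurs. Instead, we push the offending elements up along a random chain, and show that the disturbance dies out.

Several ingredients have earlier sources. Moving an extremal element of a copy is a device of \cite{glt,almost,packing}. Greedy embedding along a chain is used for poset Ramsey numbers in \cite{gmt,aw}. Matching with short random lists is the idea of cuckoo hashing, see \cite{fpss}. The change of variables in Lemma \ref{profile} is a version of Zimmermann's observation \cite{zim} that a Gaussian convolved with a compactly supported measure is a Lipschitz image of a Gaussian.

\section{Partitioning into clusters}\label{clusters}

\subsection{Boxes and lists}

A \emph{box of scale $i$} in $[q]^{r}$ is a product of $r$ intervals of the form $\{a2^{i}+1,\dots,(a+1)2^{i}\}$. Any two boxes are nested or disjoint. A \emph{list of scale $i$} is a union of ten, not necessarily distinct, boxes of scale $i$.

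\begin{lemma}\label{lists}
For each scale $i<I$ there is a set $\LL_{i}$ of $N$ labels, each carrying a list of scale $i$, with the following property. If $S$ is a union of $m$ boxes of scale $i$ and $\sigma=|S|/M\leq1-1/n$, then at most $\sigma^{2}N+m$ labels have their list inside $S$.
\end{lemma}

\begin{proof}
Choose all $10N$ boxes uniformly and independently. The number of lists inside a fixed nonempty $S$ is binomial with mean $\sigma^{10}N$. If $\sigma\leq1/2$, then by \eqref{up} the property fails for $S$ with probability at most $(e\sigma^{8})^{m}$. There are at most $(e/\sigma)^{m}$ such sets for a given $m$, and $\sum_{m\geq1}(e^{2}/2^{7})^{m}<1/2$. If $1/2<\sigma\leq1-1/n$, then $\sigma^{2}-\sigma^{10}\geq1/(4n)$. By Hoeffding's inequality, these sets contribute at most $2^{M}e^{-N/8n^{2}}=o(1)$.
\end{proof}

Fix such sets $\LL_{i}$, and let $\LL_{I}=X_{2}\cup X_{3}$. The labels in $\LL_{i}$ have \emph{scale $i$}. They are \emph{rigid} if $i<I$, and \emph{flexible} if $i=I$.

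\subsection{Cells and ladders}

The Hamming code partitions $2^{[q-1]}$ into Hamming balls of radius one, each of size $q$. Identify each ball with $[q]$ arbitrarily. Use this partition on $r$ disjoint $(q-1)$-element subsets of $X_{2}$, and fix the remaining coordinates in all possible ways. This partitions $2^{X_{2}}$ into products of $r$ balls, each identified with $[q]^{r}$.

For every $z\subset X_{3}$ we shall choose a permutation $\pi_{z}$ of $X_{2}$. A \emph{cell} is a set $\pi_{z}(A)\times\{z\}\subset\mathcal{U}$, where $A$ is one of the products above. The cell containing $u\in\mathcal{U}$ is denoted by $\cell(u)$. A \emph{cluster} is a set $\{x\}\times\cell(u)$ with $x\subset X_{1}$. The clusters partition $2^{[n]}$ into sets of size $M$ and Hamming diameter at most $2r$. Cells and clusters inherit the identification with $[q]^{r}$, so we may speak of their boxes and lists. This identification need not respect the order.

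For $u\in\mathcal{U}$ and a label $\lambda$, define $\Lambda(u,\lambda)\subset\mathcal{U}$ as follows. If $\lambda$ is rigid, it is the list of $\lambda$ in $\cell(u)$. If $\lambda$ is flexible, it is the union of $\cell(u)$ and all cells meeting $\cell(u)\oplus\lambda$. Let $\Delta(u,\lambda)$ be the set of coordinates that are not constant on $\Lambda(u,\lambda)\cup\{u\}$. If $\lambda$ has scale $i$, then
\begin{equation}\label{delta}
|\Delta(u,\lambda)|\leq11r2^{i}.
\end{equation}
Indeed, in the rigid case at most $10\cdot2^{i}+1$ members of each of the $r$ balls are involved, and each differs from the centre of its ball in at most one coordinate. In the flexible case, $|\Delta(u,\lambda)|\leq2r(q-1)+1$.

A \emph{profile} consists of scales $i_{0},\dots,i_{d}$ and levels $a_{0},b_{0},a_{1},\dots,b_{d},a_{d+1}$, such that $\|a_{j}\|,\|b_{j}\|\leq5W$, and every coordinate of $b_{j}-a_{j}$ and of $a_{j+1}-b_{j}$ lies between $R2^{i_{j}}$ and $3\sqrt n$. A \emph{ladder} with this profile is a sequence $(u_{j},\lambda_{j})_{j=0}^{d}$, where $u_{j}\in\mathcal{U}$ has level $b_{j}$ and $\lambda_{j}\in\LL_{i_{j}}$, such that for $j<j'$ every member of $\Lambda(u_{j},\lambda_{j})$ is a subset of every member of $\Lambda(u_{j'},\lambda_{j'})$.

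\begin{lemma}\label{ladder}
The permutations $\pi_{z}$ can be chosen so that the following holds. For every profile there is a random ladder in which each pair $(u_{j},\lambda_{j})$ is uniformly distributed over the pairs of level $b_{j}$ and scale $i_{j}$, up to a factor $1\pm n^{-9}$ in the probability of every value.
\end{lemma}

\begin{proof}
Fix values $(a,b,a',i)$ that can occur as $(a_{j},b_{j},a_{j+1},i_{j})$. A \emph{step} is the following random quadruple $(\omega,u,\lambda,\omega')$. Choose $u$ of level $b$ and $\lambda\in\LL_{i}$ uniformly and independently. Then choose uniformly $\omega\subset u\setminus\Delta(u,\lambda)$ of level $a$, and $\omega'\supset u\cup\Delta(u,\lambda)$ of level $a'$. These exist by \eqref{delta}, and all of $\Lambda(u,\lambda)$ lies between them.

Choose the $\pi_{z}$ uniformly and independently. We claim that with high probability, in every step both $\omega$ and $\omega'$ are uniform on their levels up to a factor $1\pm n^{-10}$. Fix $\omega^{*}=(y^{*},z^{*})$ of level $a$. Let $\zeta$ be the ratio of $\PP(\omega=\omega^{*})$ to the uniform probability, viewed as a function of the permutations. By symmetry, $\EE\zeta=1$. By double counting, $\zeta$ is the average, over all $u=(y,z)\supset\omega^{*}$ of level $b$, of
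\[\PP(\omega=\omega^{*}\mid u)\binom{b(2)}{a(2)}\binom{b(3)}{a(3)}.\]
This quantity is at most $n^{11r2^{i}}$ by \eqref{delta}, and it depends only on $\pi_{z}$ and the $\pi_{z\oplus e}$ with $e\in X_{3}$. With $h=b(3)-a(3)$, the number $V$ of sets $z$ in the average satisfies
\[V\geq(n/10h)^{h}\geq n^{h/3}\geq n^{33r2^{i}}.\]
At most $nV$ permutations affect $\zeta$, each by at most $n^{1+11r2^{i}}/V$. The bounded differences inequality gives
\[\PP(|\zeta-1|>n^{-10})\leq2\exp(-2Vn^{-23-22r2^{i}})\leq e^{-n^{2}}.\]
The same argument applies to $\omega'$, and a union bound proves the claim.

Fix permutations for which the claim holds. Given a profile, choose $\omega_{0}$ uniformly of level $a_{0}$. For $j=0,\dots,d$, sample the step $(\omega_{j},u_{j},\lambda_{j},\omega_{j+1})$ conditionally on its first entry. This produces a ladder. By induction on $j$, the resulting distribution of the $j$-th quadruple is within a factor $1+O((j+1)n^{-10})$ of that of an unconditioned step.
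\end{proof}

From now on the permutations, and hence the clusters, are fixed.

\section{Choosing the levels}\label{levels}

\subsection{The middle levels}

The ranks of a tile can have very different sizes. Nevertheless, a suitable random profile spreads its elements over the middle levels in the right proportions. We make the density slightly smaller than $1$ outside the middle, so that the clusters there do not overflow.

\begin{lemma}\label{profile}
Let $J$ be a random variable with values in $\{0,\dots,d\}$. There is a random profile, independent of $J$, such that the numbers
\[\rho(k,i)=\PP(b_{J}=k,\ i_{J}=i)/\nu(k),\qquad\rho(k)=\sum_{i}\rho(k,i)\]
satisfy the following for every level $k$.
\begin{description}
\item[(1)] $\rho(k,i)\leq(1+n^{-1/10})f_{i}$ for all $i$.
\item[(2)] If $\|k\|\leq3W$, then $|\rho(k)-1|\leq n^{-3}$ and $\rho(k,I)\geq f_{I}/2$.
\item[(3)] If $\|k\|\geq W$, then $\rho(k)\leq1-n^{-3}/2$.
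\end{description}
\end{lemma}

\begin{proof}
Let $\mathbf 1=(1,1,1)$. Consider a line $\{k+t\mathbf 1:t\in\mathbb{Z}\}$ with $\|k\|\leq4W$, and let $k^{\circ}$ maximize $\nu$ on it. The three numbers $k^{\circ}(l)-n_{l}/2$ differ by at most $8W$, and they are neither all above $1$ nor all below $-1$. Hence $\|k^{\circ}\|\leq9W$.

Let $g$ be the probability density on $\mathbb{R}$ proportional to $\nu(k^{\circ}+\lfloor y\rfloor\mathbf 1)$, and let $F$ be its distribution function. The sequence $g(t)$ is proportional to a product of three binomial coefficients. It is log-concave, has a maximum at $0$, and its logarithm has second differences $-\Theta(1/n)$ for $|t|\leq30W$. So in this range
\begin{equation}\label{slope}
\log\frac{g(t+1)}{g(t)}=-\Theta(1)\frac tn+O\Big(\frac1n\Big).
\end{equation}
Put $h(y)=n/(\sqrt n+|y|)$. We have
\begin{equation}\label{hazard}
\frac{F(y)}{g(y)}=\Theta(h(y))\ \text{ on }[-20W,\sqrt n],\qquad\frac{1-F(y)}{g(y)}=\Theta(h(y))\ \text{ on }[-\sqrt n,20W].
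\end{equation}
For the first estimate, \eqref{slope} shows that $g$ changes by a bounded factor within distance $O(h(y))$ of $y$. At a suitable constant multiple of $h(y)$ to the left of $y$ it has dropped below $g(y)/2$, and log-concavity gives geometric decay from there on. The second estimate is symmetric.

Choose $\xi\in[4^{I-1}]$ uniformly, and let $i_{j}$ be the largest $i\leq I$ such that $4^{i-1}$ divides $j+\xi$. Then $\PP(i_{j}=i)=f_{i}$. For an absolute constant $L$ to be fixed shortly, define
\[\alpha_{j}=2L\sum_{0\leq j'<j}2^{i_{j'}},\qquad\beta_{j}=\alpha_{j}+L2^{i_{j}}.\]
The sequence $2^{i_{j}}$ has period $4^{I-1}\leq q^{2}$ and mean at most $4$. Therefore changing $\xi$ changes each $\beta_{j}$ by $O(Lq^{2})$, and $\alpha_{d+1}\leq8L(d+1+q^{2})\leq\sqrt n$ if $\varepsilon$ is small in terms of $L$.

Let $Y$ have density $g$, with $Y,\xi,J$ independent. Let $H(y)=\EE F(y-\beta_{J})$ be the distribution function of $Y+\beta_{J}$, and put $\Psi=F^{-1}\circ H$ on the interval where $0<H<1$. The map $\Psi$ is continuous, increasing and piecewise linear, and $\Psi(Y+\beta_{J})$ has density $g$. As $F(y-\sqrt n)\leq H(y)\leq F(y)$, we have $y-\sqrt n\leq\Psi(y)\leq y$. For almost every $y\in[-15W,0]$, it follows from \eqref{hazard} that
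\[\Psi'(y)=\frac{\EE g(y-\beta_{J})}{\EE F(y-\beta_{J})}\cdot\frac{F(\Psi(y))}{g(\Psi(y))}\geq c_{0},\]
where $c_{0}>0$ is absolute and does not depend on $L$. Using $1-F$ instead of $F$ gives the same bound on $[0,15W]$. Take $L=(R+1)/c_{0}$, and set
\[k^{*}=k^{\circ}+\lfloor Y\rfloor\mathbf 1,\qquad a_{j}=k^{\circ}+\lfloor\Psi(Y+\alpha_{j})\rfloor\mathbf 1,\qquad b_{j}=k^{\circ}+\lfloor\Psi(Y+\beta_{j})\rfloor\mathbf 1.\]
All these vectors are within $\sqrt n+1$ of $k^{*}$ in each coordinate. Whenever $\|k^{*}\|\leq4W$, we have obtained a profile.

Both $k^{*}$ and $b_{J}$ have distribution $\nu$ conditioned on the line. Let $k$ be a vector on the line with $\|k\|\leq5W$. Given $\xi$ and $J=j$, the probability that $b_{J}=k$ is the integral of $g(y-\beta_{j})$ over an interval depending only on $k$. By \eqref{slope}, changing $\xi$ changes this by a factor $1+O(q^{2}W/n)$. Hence
\[\PP(i_{J}=i\mid b_{J}=k)=(1+O(n^{-1/6}))f_{i}.\]

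Finally, combine the experiments on all these lines, weighting each line by its $\nu$-measure. Multiply the weight of an outcome by $1$ if $\|k^{*}\|\leq W/2$, by $1-n^{-3}$ if $W/2<\|k^{*}\|\leq4W$, and by $0$ otherwise. The total weight is $1-\exp(-\Omega(n^{3/5}))$ by Hoeffding's inequality. After normalizing, we have a random profile. Since $b_{J}$ is within $\sqrt n+1$ of $k^{*}$, it satisfies (1)--(3).
\end{proof}

\subsection{The remote levels}

Call a point $v\in T(n)$ \emph{remote} if $\|v\|\geq W$. There are at most $2^{n}\exp(-\Omega(n^{3/5}))$ remote points and at least $(2^{n}-2)/\kappa$ tiles. So we can set aside a separate tile $P_{v}$ for every remote point $v$. The other tiles are called \emph{ordinary}. Their total size is $(1-\exp(-\Omega(n^{3/5})))2^{n}$.

\begin{lemma}\label{remote}
There are embeddings $\phi_{v}:P_{v}\to T(n)$ and elements $p_{v}\in P_{v}$, for all remote $v$, such that
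\begin{description}
\item[(1)] $\phi_{v}$ remains an embedding if its value at $p_{v}$ is changed to $v$;
\item[(2)] $\nu(\ell(\phi_{v}(p)))>\nu(\ell(v))$ for all $p\in P_{v}$;
\item[(3)] for distinct pairs $(v,p)$, the points $\phi_{v}(p)$ lie in distinct clusters.
\end{description}
\end{lemma}

\begin{proof}
Suppose first that $|v\cap X_{l}|\leq n_{l}/2-W$ for some $l$. Let $p_{v}$ be a minimal element of $P_{v}$, and take $e\in v$. Choose $B\subset X_{l}\setminus v$ with $|(v\cup B)\cap X_{l}|=\lfloor n_{l}/2\rfloor$, and disjoint sets $B_{1},\dots,B_{w}\subset X_{l}\setminus(v\cup B)$ of size $2r+1$. Let $\phi_{v}(p)$ be
\[(v\setminus\{e\})\cup B\cup\bigcup_{a\in p}B_{a},\quad\text{with $e$ added if }p\supset p_{v}.\]
This is an embedding. It satisfies (1), because $v\subset\phi_{v}(p)$ exactly if $p_{v}\subset p$, and $\phi_{v}(p)\subset v$ never holds.

Otherwise, $|v\cap X_{l}|\geq n_{l}/2+W$ for some $l$. Let $p_{v}$ be maximal, and take $e\notin v$. Choose $B\subset v\cap X_{l}$ with $|(v\setminus B)\cap X_{l}|=\lfloor n_{l}/2\rfloor$. Choose disjoint sets $B_{1},\dots,B_{w}\subset X_{l}$ of size $2r+1$ that avoid $v\setminus B$ and $e$, such that $B_{a}\subset B$ for $a\in p_{v}$. Let $\phi_{v}(p)$ be
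\[(v\setminus B)\cup\bigcup_{a\in p}B_{a},\quad\text{with $e$ added if }p\not\subset p_{v}.\]
This is again an embedding, $\phi_{v}(p)\subset v$ exactly if $p\subset p_{v}$, and $v\subset\phi_{v}(p)$ never holds.

In both cases $|\phi_{v}(p)\cap X_{l}|=n_{l}/2+O(\sqrt n)$, and $\phi_{v}(p)$ differs from $v$ in at most one coordinate outside $X_{l}$. Hence
\begin{equation}\label{ratio}
\nu(\ell(v))/\nu(\ell(\phi_{v}(p)))\leq\exp(-\Omega(n^{3/5})),
\end{equation}
which gives (2). Two points of $\phi_{v}(P_{v})$ have distance greater than $2r$, so they lie in distinct clusters.

Now compose each $\phi_{v}$ with an independent, uniformly random permutation of $[n]$ preserving the sets $v,X_{1},X_{2},X_{3}$. This keeps all the properties shown so far. The \emph{type} of a pair of points $(v,u)$ records the sizes of the twelve sets into which $v$ and $u$ cut $X_{1},X_{2},X_{3}$. There are at most $n^{12}$ types, and $\phi_{v}(p)$ is uniform among the points $u$ for which $(v,u)$ has a certain type. For a given type, the number of partners of $u$ divided by the number of partners of $v$ is $\nu(\ell(v))/\nu(\ell(u))$. So by \eqref{ratio}, every point $u$ satisfies
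\[\sum_{v}\sum_{p\in P_{v}}\PP(\phi_{v}(p)=u)\leq\kappa n^{12}\exp(-\Omega(n^{3/5})).\]
For $v\neq v'$, consider the event that the images of $\phi_{v}$ and $\phi_{v'}$ meet a common cluster. For fixed $v$, the probabilities of these events sum to at most $M\kappa^{2}n^{12}\exp(-\Omega(n^{3/5}))=o(1)$. By the local lemma, all of them can be avoided.
\end{proof}

The points $\phi_{v}(p)$ are called \emph{reserved}. Each cluster contains at most one of them.

\section{Distributing the tiles among the clusters}\label{process}

\subsection{The random process}

A \emph{port} is a pair $(K,\lambda)$ of a cluster and a label. It is rigid if $\lambda$ is rigid. We aim to give a port to every element of every ordinary tile, without using a rigid port twice. Call a set of rigid ports \emph{sparse} if
\begin{description}
\item[(S1)] it contains at most $2M$ ports of any one cluster, and
\item[(S2)] for every cell $A$, label $\lambda$ and set $x_{0}\subset X_{1}$ with $|x_{0}|\geq n/10$, it contains $(\{x\}\times A,\lambda)$ for at most an $n^{-19}$ fraction of the sets $x\subset x_{0}$ of size $|x_{0}|-R$.
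\end{description}

We process the ordinary tiles one at a time, in a fixed order. Suppose that it is the turn of $P$. If the set of rigid ports used so far is sparse, declare these ports \emph{blocked}. Otherwise declare no port blocked. Thus the blocked set is always sparse. Independently of the past, make the following random choices.
\begin{itemize}
\item Choose a profile by Lemma \ref{profile}, where $J=|p|$ for a uniformly random $p\in P$. Denote the corresponding function $\rho$ by $\rho_{P}$.
\item Choose a ladder $(u_{j},\lambda_{j})$ with this profile by Lemma \ref{ladder}.
\item Choose independently a uniformly random ordering $e_{1},\dots,e_{n_{1}}$ of $X_{1}$. Write $\hat p=\{e_{a}:a\in p\}$ and $c_{t}=\{e_{w+1},\dots,e_{w+t}\}$.
\end{itemize}
Let $D=\lceil n/\log n\rceil$. For $p\in P$ with $|p|=j$ and an integer $0\leq s\leq D$, put
\[t(p,s)=b_{j}(1)-j+Rs,\qquad x(p,s)=\hat p\cup c_{t(p,s)},\qquad\Pi(p,s)=\big(\{x(p,s)\}\times\cell(u_{j}),\lambda_{j}\big).\]
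These are well defined, as $t(p,s)=n/6+o(n)$. Note that $|x(p,s)|=b_{j}(1)+Rs$, and that
\begin{equation}\label{gap}
t(p,s)-t(p',s')\geq3R|p\setminus p'|+R(s-s')\qquad\text{for }p'\subset p.
\end{equation}

Going through $P$ in order of increasing $|p|$, define the \emph{delay} $s(p)$ as follows. Let $s^{-}(p)$ be the maximum of $0$ and the numbers $s(p')-|p\setminus p'|$, over all $p'\in P$ with $p'\subsetneq p$. Let $s(p)$ be the least $s\geq s^{-}(p)$ such that $\Pi(p,s)$ is not blocked or $s=D$. The element $p$ \emph{uses} the port $\Pi(p,s(p))$. The cluster of this port is the \emph{home} of $p$. The label of this port is the label of $p$, and determines the scale of $p$ and whether $p$ is rigid or flexible. Distinct elements of a tile have distinct homes, as the sets $\hat p$ are distinct.

The \emph{options} of $p$ are the points
\[(\hat p\cup c_{t},\omega)\qquad\text{with }|t-t(p,s(p))|\leq1\text{ and }\omega\in\Lambda(u_{|p|},\lambda_{|p|}).\]
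If $p$ is rigid, its options include its list in its home. If $p$ is flexible, it has three \emph{directions}: its label, and the two members of $c_{t+1}\setminus c_{t-1}$ for $t=t(p,s(p))$. Its options then include its home $K$ and, for each of its directions $e$, all clusters meeting $K\oplus e$.

\begin{claim}\label{copy}
Any map sending each element of $P$ to one of its options is an embedding.
\end{claim}

\begin{proof}
Let $p'\subsetneq p$. As $s(p)\geq s(p')-|p\setminus p'|$, inequality \eqref{gap} gives $t(p,s(p))\geq t(p',s(p'))+2R$. Together with the definition of a ladder, this shows that the image of $p'$ is a subset of the image of $p$. Conversely, if the image of an element $p'$ is a subset of that of $p$, then $\hat p'\subset\hat p$, so $p'\subset p$.
\end{proof}

\subsection{Delays are rare}

An \emph{obstruction} for $(p,s)$ is a sequence $(p_{1},s_{1}),\dots,(p_{h},s_{h})$ with $h\geq\max\{s,1\}$ such that
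\begin{itemize}
\item $p\supset p_{1}\supset\dots\supset p_{h}$ are in $P$, and $|p\setminus p_{h}|\leq h$;
\item the sequence $t(p,s),t(p_{1},s_{1}),\dots,t(p_{h},s_{h})$ decreases by at least $R$ at each step;
\item the ports $\Pi(p_{1},s_{1}),\dots,\Pi(p_{h},s_{h})$ are all blocked.
\end{itemize}

\begin{claim}\label{obstruction}
\begin{description}
\item[(1)] If $s(p)>0$, then $(p,s(p))$ has an obstruction.
\item[(2)] If $s^{-}(p)>0$, then $(p,0)$ has an obstruction.
\item[(3)] Fix $p$ and $s$. Conditionally on the past, the profile, the ladder and $x(p,s)$, the probability that $(p,s)$ has an obstruction is at most $2n^{-17\max\{s,1\}}$.
\end{description}
\end{claim}

\begin{proof}
For $s\geq1$ with $s^{-}(p)\leq s\leq s(p)$, define the \emph{trail} of $(p,s)$ recursively. It begins with the possibly empty sequence $(p,s-1),\dots,(p,s^{-}(p))$. If $s^{-}(p)>0$, it continues with the trail of $(p',s(p'))$, where $p'\subsetneq p$ satisfies $s(p')=s^{-}(p)+|p\setminus p'|$. All pairs of the trail have blocked ports. By induction, the trail ends with some pair $(p^{*},0)$ and has length $s+|p\setminus p^{*}|$. Also, \eqref{gap} gives $t(p',s(p'))\leq t(p,s^{-}(p))$, so $t$ decreases by at least $R$ at each step. Thus the trail is an obstruction for $(p,s)$, which proves (1).

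If $s^{-}(p)>0$, take a minimal $p'\subsetneq p$ in $P$ with $s(p')>|p\setminus p'|$. By minimality, $s^{-}(p')\leq|p\setminus p'|$. So the trail of $(p',|p\setminus p'|+1)$ is defined, and it starts with $(p',|p\setminus p'|)$. If it ends with $(p^{*},0)$, its length is $1+|p\setminus p^{*}|$. By \eqref{gap}, $t(p',|p\setminus p'|)\leq t(p,0)-2R$. Hence this trail is an obstruction for $(p,0)$, which proves (2).

For (3), a sequence of length $h$ with the first two properties is described by listing, in order, the members removed from $p$ and the numbers $s_{a}$. So there are at most $(w+D+2)^{2h}\leq n^{2h}$ such sequences. Fix one. In the chain $x(p,s)\supset x(p_{1},s_{1})\supset\dots\supset x(p_{h},s_{h})$, each set is, given the earlier ones, a uniformly random subset of its predecessor of a prescribed size. The sizes drop by at least $R$, so we can sample each set by first choosing a subset with $R$ more members, and then deleting $R$ of these. By (S2), its port is blocked with conditional probability at most $n^{-19}$. Summing $n^{2h}n^{-19h}$ over $h\geq\max\{s,1\}$ gives (3).
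\end{proof}

For a cluster $K$ and $\Gamma\subset\LL_{i}$, let $Z(K,\Gamma)$ be the number of elements with home $K$ and label in $\Gamma$. Each tile contributes $0$ or $1$, so \eqref{up} and \eqref{down} apply. Put
\[\mu(K,i)=\sum_{P\text{ ordinary}}\frac{|P|}{2^{n}}\sum_{v\in K}\rho_{P}(\ell(v),i).\]
By Lemma \ref{profile}, $\mu(K,i)\leq(1+n^{-1/10})f_{i}M\leq M$.

\begin{claim}\label{mean}
With $\gamma=|\Gamma|/|\LL_{i}|$, we always have
\[\gamma\mu(K,i)-n^{-8}M\leq\overline Z(K,\Gamma)\leq\gamma\big(\mu(K,i)+n^{-8}M\big).\]
\end{claim}

\begin{proof}
Fix an ordinary tile $P$ and $\lambda\in\LL_{i}$, and write $\theta=|P|M/(2^{n}|\LL_{i}|)$. Given the profile, $x(p,s)$ is uniform among the sets of its size and independent of the ladder. By Lemma \ref{ladder},
\begin{equation}\label{nominal}
\sum_{p\in P}\PP\big(\Pi(p,0)=(K,\lambda)\big)=(1\pm n^{-9})\frac{|P|}{2^{n}|\LL_{i}|}\sum_{v\in K}\rho_{P}(\ell(v),i)\leq\theta.
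\end{equation}
Consecutive binomial coefficients $\binom{n_{1}}{m}$ with $m=n/6+o(n)$ differ by a factor of at most $2$. Comparing $K$ with a cluster that has the same cell and an $X_{1}$-part with $Rs$ fewer members, we get
\[\sum_{p\in P}\PP\big(\Pi(p,s)=(K,\lambda)\big)\leq2^{Rs}\theta.\]
By Claim \ref{obstruction}, the conditional probability that a delayed element of $P$ uses $(K,\lambda)$ is therefore at most $\sum_{s\geq1}2n^{-17s}2^{Rs}\theta\leq n^{-16}\theta$. Adding \eqref{nominal} and summing over $P$ and $\lambda\in\Gamma$ gives the upper bound.

If $\Pi(p,0)$ is not blocked and $(p,0)$ has no obstruction, then $s(p)=0$. So an unblocked port $(K,\lambda)$ is used by $P$ with conditional probability at least $1-2n^{-17}$ times the left side of \eqref{nominal}. By (S1), at most a $2M/N=2n^{-20}$ fraction of the labels in $\LL_{i}$ give blocked ports of $K$. Omitting these loses at most $2n^{-20}M|P|/2^{n}$. Summing over $P$ gives the lower bound.
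\end{proof}

Call a cluster \emph{inner} if it contains a point $v$ with $\|v\|<W$, and \emph{outer} otherwise.

\begin{lemma}\label{counts}
With probability $1-o(1)$, the following hold.
\begin{description}
\item[(1)] $|Z(K,\LL_{i})-\mu(K,i)|\leq2n^{-8}M$ for all $K$ and $i$. Every inner cluster is the home of $(1\pm2n^{-3})M$ elements, and every outer cluster is the home of at most $M-1$ elements.
\item[(2)] No rigid port is used twice.
\item[(3)] If $K$ contains a point $v$ with $\|v\|\leq2W$, then for every $e\in[n]$ at least $n^{-2}M$ flexible elements have home $K$ and direction $e$.
\end{description}
\end{lemma}

\begin{proof}
By Claim \ref{mean}, \eqref{up} and \eqref{down}, each inequality $|Z(K,\LL_{i})-\mu(K,i)|\leq2n^{-8}M$ fails with probability $\exp(-\Omega(n^{-16}M))$. This allows a union bound. The rest of (1) follows by summing over $i$ and using parts (2) and (3) of Lemma \ref{profile}.

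For (2), we show that the final set of used rigid ports is sparse. Condition (S1) follows from (1). Fix $A,\lambda,x_{0}$ as in (S2), let $V=\binom{|x_{0}|}{R}$, and let $Z$ count the elements that use one of the $V$ ports in question. By Claim \ref{mean}, $\overline Z\leq2n^{-20}V$. If an element $p$ is counted, then $\hat p$ is obtained from $x_{0}\cap\{e_{1},\dots,e_{w}\}$ by deleting at most $R$ members. The latter set then has size at most $d+R$, so one tile contributes at most $(d+R+1)^{R}$ to $Z$. Since $n^{-19}V/(d+R+1)^{R}\geq n^{2}$, rescaling and applying \eqref{up} gives $\PP(Z\geq n^{-19}V)\leq e^{-n^{2}}$. A union bound gives (S2).

Subsets of sparse sets are sparse. So with probability $1-o(1)$, at each turn all previously used rigid ports were blocked. By Claim \ref{obstruction}, the expected number of elements with delay $D$ is at most $2^{n}\cdot2n^{-17D}=o(1)$. This proves (2).

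In (3) we have $\mu(K,I)\geq f_{I}M/3$ by Lemma \ref{profile}. Let $Z$ count the flexible elements with home $K$ and direction $e$. If $e\in X_{2}\cup X_{3}$, then Claim \ref{mean} with $\Gamma=\{e\}$ gives $\overline Z\geq2n^{-2}M$. Now let $e\in X_{1}$. Given the profile, the ladder and $x(p,0)$, we have $e\in c_{t(p,0)+1}\setminus c_{t(p,0)-1}$ with probability at least $1/n$. Under the same conditioning, a flexible element $p$ is delayed with probability at most $2n^{-17}$, as flexible ports are never blocked. So \eqref{nominal} gives $\overline Z\geq2n^{-2}M$ in this case as well. Now apply \eqref{down} and a union bound.
\end{proof}

\subsection{Placing the rigid elements}

For scales $i\leq k<I$ and a box $Q$ of scale $k$, define the integer
\[\capa_{i}(Q)=(f_{i}+8^{-k})|Q|.\]

\begin{claim}\label{hall}
With probability $1-o(1)$, the following holds for every cluster $K$, every $i<I$ and every family $\mathcal{S}$ of disjoint boxes of $K$ with scales in $\{i,\dots,I-1\}$. At most $\sum_{Q\in\mathcal{S}}\capa_{i}(Q)$ elements of scale $i$ with home $K$ have their list inside $S=\bigcup\mathcal{S}$.
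\end{claim}

\begin{proof}
Fix $K$ and $i$, and write $\mu=\mu(K,i)$. It suffices to bound by $\exp(-\Omega(n^{2}))$ the probability that the conclusions of Lemma \ref{counts} hold and some family $\mathcal{S}$ violates the claim.

Suppose that this happens. Let $S$ consist of $m\geq1$ boxes of scale $i$, let $\sigma=|S|/M$, and let $\Gamma\subset\LL_{i}$ be the set of labels whose list lies in $S$. Write $\sum_{Q\in\mathcal{S}}\capa_{i}(Q)=f_{i}\sigma M+E$. Then
\[Z(K,\Gamma)>f_{i}\sigma M+E,\qquad E\geq q^{-3}\sigma M,\qquad E\geq2^{r-3}|\mathcal{S}|.\]
We shall also use that $f_{i}2^{ri}\geq2^{r-1}$.

\medskip
Case 1: $\sigma\leq1/2$. Put $u=f_{i}\sigma M\geq2^{r-1}m$. If $u<n^{2}$, then $\sigma<n^{3}/M$ and so $\sigma^{2}N<1$. As no rigid port is used twice, Lemma \ref{lists} gives $Z(K,\Gamma)\leq|\Gamma|\leq m\leq u$, a contradiction. Hence $u\geq n^{2}$.

By Lemma \ref{lists}, $|\Gamma|/N\leq\sigma(\sigma+n^{-20})$. So Claim \ref{mean} gives $\overline Z(K,\Gamma)\leq\eta u$ with $\eta=1.1(\sigma+n^{-20})$. As $\sigma\geq n^{-40}$, we have $\eta\leq\min\{0.6,2.2\sqrt\sigma\}$, and therefore
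\[\eta e^{1-\eta}\leq\min\{0.9,6\sqrt\sigma\}\leq\sigma^{1/100}.\]
For given $m$ there are at most $(e/\sigma)^{m}\leq\sigma^{-3m}$ sets $S$. By \eqref{up}, the probability that one of them has $Z(K,\Gamma)>u$ is at most $\sigma^{u/100-3m}\leq2^{-n^{2}/200}$. Now sum over $m\leq M$.

\medskip
Case 2: $\sigma>1/2$. Put $\delta=q^{-3}M/8\leq E/4$ and $u=(1-\sigma)\mu$. We have $Z(K,\LL_{i})\leq\mu+\delta$ and $\mu\leq f_{i}M+\delta$. The violation therefore implies that $\mu\geq f_{i}M/2$ and
\[0\leq Z(K,\LL_{i}\setminus\Gamma)<\mu+\delta-\sigma(\mu-\delta)-E\leq u-E/2.\]
In particular, $u\geq E/2\geq q^{-3}M/4$, and so $1-\sigma\geq1/n$. By Lemma \ref{lists} and Claim \ref{mean},
\[\overline Z(K,\LL_{i}\setminus\Gamma)\geq(1-\sigma^{2}-n^{-20})\mu-n^{-8}M\geq1.4u.\]
For a fixed such $S$, inequality \eqref{down} gives $\PP(Z(K,\LL_{i}\setminus\Gamma)\leq u)\leq e^{-u/18}$.

It remains to count the possible sets $S$ for a given $\sigma$. We have $|\mathcal{S}|\leq2^{3-r}E\leq2^{4-r}u$, and $K\setminus S$ consists of $(1-\sigma)M2^{-ri}\leq2^{2-r}u$ boxes of scale $i$. So $K$ is partitioned into at most $2^{5-r}u$ boxes, each inside or outside $S$. These are the leaves of a tree with root $K$, in which every other node is a box split into its $2^{r}$ boxes of the next smaller scale. The tree has at most $2^{6-r}u$ nodes. We can recover $S$ by recording, in depth-first order, whether each node is split, inside $S$ or outside $S$. Hence there are at most $3^{2^{6-r}u}\leq e^{u/36}$ possible sets. As $u\geq n^{2}$, a union bound over these sets and the at most $M$ values of $\sigma$ completes the proof.
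\end{proof}

Fix an outcome of the process that satisfies Lemma \ref{counts} and Claim \ref{hall}.

\begin{lemma}\label{rigid}
The rigid elements can be placed at distinct points that are not reserved, each at one of its options in its home.
\end{lemma}

\begin{proof}
Fix a cluster $K$ and a scale $i<I$, and consider the following network. The source is joined by edges of capacity $1$ to the elements of scale $i$ with home $K$. Each element is joined by edges of infinite capacity to the boxes of scale $i$ in its list. Each box $Q$ of scale $k\in\{i,\dots,I-1\}$ is joined by an edge of capacity $\capa_{i}(Q)$ to the box of scale $k+1$ containing it. The sink is the box $K$ of scale $I$.

A minimal cut of finite capacity consists of the edges leaving some family $\mathcal{S}$ of disjoint boxes, and the edges entering the elements whose list is not inside $\bigcup\mathcal{S}$. By Claim \ref{hall} and the max-flow min-cut theorem, there is an integral flow through all the elements. It assigns to each element a box of scale $i$ from its list, so that at most $\capa_{i}(Q)$ elements are assigned inside any box $Q$ of scale $i,\dots,I-1$.

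Do this for all $i<I$. If $Q$ has scale $k<I$, then the number of elements of scale at most $k$ assigned inside $Q$ is at most
\[\sum_{i\leq k}\capa_{i}(Q)=(1-4^{-k}+k8^{-k})|Q|\leq|Q|-1.\]
So we can place the elements greedily in order of increasing scale, each at a free point of its assigned box, avoiding the reserved point of $K$ if there is one.
\end{proof}

\section{Conclusion}\label{final}

It remains to fill the outer clusters and to move the flexible elements to the points that are still free.

\begin{proof}[Proof of Theorem \ref{thmB}]
Place the tiles $P_{v}$ by the embeddings $\phi_{v}$, and the rigid elements by Lemma \ref{rigid}. Let $F(K)$ be the number of flexible elements with home $K$. By Lemma \ref{counts}(1), in each outer cluster $K$ we can choose a set $U(K)$ of $F(K)$ uncovered points. Regard these as covered. By the definition of a profile, the clusters of $\emptyset$ and $[n]$ are not homes, so these two points stay uncovered.

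Now go through the points $v\in T(n)$ of the outer clusters, in order of increasing $\nu(\ell(v))$. All of them are remote. If $v$ is uncovered at its turn, move the element $p_{v}$ of $P_{v}$ to $v$. By Lemma \ref{remote}, we still have a copy of $P_{v}$, and the vacated point either lies in an inner cluster or has its turn later. So at the end every point of $T(n)$ in an outer cluster is covered.

For an inner cluster $K$, let $U(K)$ be the set of its points that are now uncovered. By Claim \ref{copy}, it is enough to assign each flexible element to a cluster consisting of its options, so that every cluster $K$ receives exactly $|U(K)|$ elements.

Let $A$ be the union of the inner clusters. Then $|A|\geq2^{n-1}$, and $\|v\|\leq W+2r$ on $A$. For a point $v$ in a cluster $K$, let $g(v)=(F(K)-|U(K)|)/M$. This function vanishes outside $A$, and $|g|\leq3n^{-3}$ by Lemma \ref{counts}(1). Moreover $\sum_{v}g(v)=0$, because the tiles have total size $|T(n)|$.

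We construct a flow on the edges of the hypercube with net outflow $g(v)$ at every point $v$. For points $v,v'$, consider the path from $v$ to $v'$ that changes the coordinates of $v\triangle v'$ in a uniformly random order. By symmetry, the probabilities that a given edge is used sum, over all $4^{n}$ ordered pairs, to $4^{n}(n/2)/(n2^{n-1})=2^{n}$. If $v,v'\in A$, then the expected level after any number of steps is a convex combination of $\ell(v)$ and $\ell(v')$. By Hoeffding's inequality, with probability at least $1/2$ all points $u$ of the path satisfy $\|u\|\leq2W$.

For all $v,v'\in A$, send the possibly negative amount $g(v)/|A|$ from $v$ to $v'$ along the path conditioned on this event, and take expectations. The resulting flow has net outflow $g$, and it uses only points $u$ with $\|u\|\leq2W$. On every edge its absolute value is at most $3n^{-3}\cdot2\cdot2^{n}/|A|\leq12n^{-3}$.

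Start by giving each flexible element weight $1$ at its home. Whenever the net flow from $v$ to $v\oplus e$ is $\varphi>0$, move weight $\varphi$ from the cluster $K$ of $v$ to the cluster of $v\oplus e$. Take this weight in equal shares from the flexible elements with home $K$ and direction $e$. The receiving cluster consists of options of these elements. By Lemma \ref{counts}(3), an element gives up at most
\[3\cdot\frac{12n^{-3}M}{n^{-2}M}<1\]
of its weight. We obtain a fractional assignment in which each cluster $K$ receives weight $F(K)-\sum_{v\in K}g(v)=|U(K)|$. By the integrality of flows in bipartite graphs, there is an integral assignment with the same totals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{thmB} with $w=d$ to $\lfloor(2^{n}-2)/|P|\rfloor$ copies of $P$ and the appropriate number of one-element posets. This gives the first statement.

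Suppose that $P$ has a unique minimal element $p^{-}$ and a unique maximal element $p^{+}$. We may assume that $|P|\geq2$. Apply Theorem \ref{thmB} to $P\setminus\{p^{-}\}$, $P\setminus\{p^{+}\}$, $\lfloor2^{n}/|P|\rfloor-2$ copies of $P$, and the appropriate number of one-element posets. Adding $\emptyset$ to the first part and $[n]$ to the second gives $\lfloor2^{n}/|P|\rfloor$ disjoint copies of $P$.

Finally, for any $P\subset2^{[d]}$ at most $|P|+1\leq2^{d}+1$ points of $2^{[n]}$ are uncovered if $n\geq Cd^{2}$, and trivially at most $2^{Cd^{2}}$ otherwise.
\end{proof}

To see that both bounds have the right order, let $P$ be the chain with $d+1$ elements, which has a copy in $2^{[d]}$, and let $1\leq n\leq d^{2}/16$. The sets of size $\lfloor n/2\rfloor$ number at least $2^{n}/(2\sqrt n)\geq2^{n+1}/d$. A family of disjoint copies of $P$ has fewer than $2^{n}/d$ members, and each contains at most one of these sets. So more than $2^{n}/d$ points are uncovered. Taking $n=\lfloor d^{2}/16\rfloor$ shows that $n_{0}(P)=\Omega(d^{2})$ and $c(P)=2^{\Omega(d^{2})}$.

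Theorem \ref{thmB} gives more than Theorem \ref{thmA} for posets that embed into a few low levels of a large Boolean lattice. Let $h^{*}(P)$ be the least $h$ such that $P$ has a copy in $\binom{[w]}{\leq h}$ for some $w$. Fl\'{\i}dr, Ivan and Jaffe \cite{fij} proved that for $h=h^{*}(P)$ one can always take $w\leq|P|$. Hence every poset satisfies
\[n_{0}(P)=O\big(h^{*}(P)^{2}+|P|\big).\]

Two problems remain open. The first is to find the best constant in Theorem \ref{thmA} as $d\to\infty$; the one given by our proof is very large. The second is to find the order of magnitude of the required dimension for each individual poset. It can be much smaller than the worst case $d^{2}$, since $2^{[d]}$ itself tiles $2^{[n]}$ for all $n\geq d$.

\end{document}
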